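\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ta}{\tilde{\alpha}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the realization of GKM fibrations\\ by torus equivariant sphere bundles over $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Goertsches, Konstantis and Zoller: orientable GKM
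fibrations with biangle fibers over the standard GKM graph of $S^4$ come from equivariant
linear $S^4$-bundles. The graph determines two orthogonal matrices, orientability forces
their determinants to agree, and a path between them gives a smooth equivariant clutching
function. The argument needs no classification of the graphs and applies to fibers
$S^{2n}$ for all $n$. We also recover the counterexamples to the GKM version of Petrie's
question.
\end{abstract}

\section{Introduction}

Petrie \cite{Petrie} conjectured that a closed smooth manifold with the homotopy type of
$\CC P^n$ has the Pontryagin classes of $\CC P^n$ as soon as it carries a nontrivial smooth
circle action. Masuda and Suh \cite{MasudaSuh} posed related rigidity problems for toric
manifolds. Such questions also make sense for GKM manifolds, a larger class of manifolds
with torus action whose orbits of dimension at most one are described by a labelled graph.

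Goertsches, Konstantis and Zoller \cite{GKZ} showed that in this class the homotopy type
does not control the first Pontryagin class. Their examples come from a realization theorem
for graphs that fiber over the graph of $S^4$. It is the case $n=2$ of the following
statement, and the purpose of this note is to give it a simple proof.

\begin{thm}\label{thm:A}
Let $n\geq 1$, and let $\Gamma$ be a GKM fibration over the graph of the standard
$T^2$-action on $S^4$, each fiber of which consists of two vertices joined by $n$ edges.
If the GKM graph $\Gamma$ is orientable, then it is realized by a smooth $T^2$-equivariant
linear $S^{2n}$-bundle over $S^4$.
\end{thm}

The proof in \cite{GKZ} sorts the fibrations with $n=2$ into ten families and finds that
five are orientable. It supplies a clutching map for each of the five and verifies
equivariance by matrix and quaternion computations. These maps are in general only
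continuous, so the bundles are then smoothed by means of equivariant classifying maps.

All of these steps can be avoided. In Section \ref{sec:comb} we read off from $\Gamma$ two
matrices $A_1,A_2\in\OO(2n+1)$, one for each edge of the base. Orientability, applied to a
single closed edge path, gives $\det A_1=\det A_2$. Hence there is a path from $A_1$ to
$A_2$. The orbit space of the equator of $S^4$ is an interval, and in Section
\ref{sec:construction} we spread the path over the orbits to obtain a clutching function.
It is smooth if the path is constant near its ends. Apart from definitions, this proof uses
nothing from \cite{GKZ}.

The ingredients have a history. Describing equivariant objects over an interval of orbits
by paths with conditions at the ends is standard in cohomogeneity one, and Hambleton and
Hausmann \cite{HH1,HH2} classify equivariant bundles through isotropy representations in
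this spirit. In GKM theory, the closest construction is that of
\cite[Theorem 5.1]{GKZfib}. There a complex bundle of rank two is built over the invariant
two-spheres of a four-manifold and extended by obstruction theory; this realizes fiberwise
signed fibrations with fiber $S^2$. Flag manifold fibers are treated in \cite{GKWZ}, where
the holonomy around the base decides realizability. Orientability of GKM graphs, and its
meaning as a comparison of orientations along edges, are due to \cite[Section 2.3]{GKZ6};
see also \cite{GKZor}. What we add is the observation that, for real vector bundles over
$S^4$, orientability of the graph is all that is needed for the path to exist.

In Section \ref{sec:top} we compute the clutching number by one formula for all graphs. As
in \cite{GKZ}, classical results on sphere bundles then answer the Petrie-type question,
and we obtain \cite[Theorem 1.2]{GKZ} in the following form.

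\begin{thm}\label{thm:B}
There are GKM manifolds $N_0,N_1,N_2,\ldots$, all total spaces of equivariant linear
$S^4$-bundles over the standard $T^2$-action on $S^4$ and all homotopy equivalent to
$S^4\times S^4$, such that for $m\neq m'$ no homotopy equivalence $N_m\to N_{m'}$ preserves
the first Pontryagin class. They are pairwise non-homeomorphic.
\end{thm}

Finally, Section \ref{sec:ext} carries Theorem \ref{thm:A} over to tori of higher rank.

\section{Preliminaries}\label{sec:prelim}

\subsection{GKM actions}\label{subsec:GKM}

Until Section \ref{sec:ext} we let $T=T^2$. We identify its character group with $\ZZ^2$,
with basis $x_1=(1,0)$, $x_2=(0,1)$, and write $\CC_\beta$ for the representation with
character $\beta$.

A \emph{GKM manifold} \cite{GKM} is a closed orientable smooth $T$-manifold $M$ with
$H^{\mathrm{odd}}(M;\ZZ)=0$ and finitely many fixed points, in which the orbits of
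dimension at most one form a finite union of invariant two-spheres. Its graph has the fixed
points as vertices and these spheres as edges. Each edge is labelled by the weight of its
sphere, an element of $\ZZ^2/\pm1$.

An abstract \emph{GKM graph} (cf.\ \cite{GZ}) is a finite regular graph without loops, with
labels $\alpha(e)\in\ZZ^2/\pm1$ that are pairwise linearly independent at each vertex, which
admits a compatible connection. To explain the last term, let $i(e)$, $t(e)$ and $\bar e$
be the initial vertex, terminal vertex and reverse of an oriented edge $e$, and let
$\mathcal E_v$ be the set of edges starting at $v$. Choose lifts
$\ta(e)=\ta(\bar e)\in\ZZ^2$ of the labels. A \emph{compatible connection} is a family of
bijections $\nabla_e\colon\mathcal E_{i(e)}\to\mathcal E_{t(e)}$ with $\nabla_e e=\bar e$
and $\nabla_{\bar e}=\nabla_e^{-1}$, such that for every $f\in\mathcal E_{i(e)}\setminus\{e\}$
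\begin{equation}\label{eq:congruence}
\ta(\nabla_e f)\equiv\varepsilon_e(f)\,\ta(f) \mod \ZZ\,\ta(e)
\end{equation}
with a sign $\varepsilon_e(f)$, which is then unique. Put
$\eta(e)=-\prod_{f\neq e}\varepsilon_e(f)$, and note that $\eta(\bar e)=\eta(e)$. The graph
is \emph{orientable} if the product of the values of $\eta$ along every closed edge path is
$1$. This holds for the graph of any GKM manifold \cite[Corollary 2.24]{GKZ6}, so the
hypothesis of Theorem \ref{thm:A} is necessary.

The condition does not depend on $\nabla$ or $\ta$ \cite[Section 2.3]{GKZ6}; we recall why.
Let $P_e\in\QQ[x_1,x_2]$ be the product of the linear forms $\ta(f)$ with
$f\in\mathcal E_{i(e)}\setminus\{e\}$. Multiplying the congruences \eqref{eq:congruence}
gives
\begin{equation}\label{eq:eta}
P_{\bar e}\equiv-\eta(e)\,P_e \mod \ta(e).
\end{equation}
Since $\ta(e)$ does not divide $P_e$, this determines $\eta(e)$ without reference to
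$\nabla$. Changing the sign of the lift on one edge multiplies each $\eta(e)$ by
$s(i(e))s(t(e))$, where $s$ is $-1$ at the two ends of that edge and $1$ elsewhere. These
factors cancel along a closed path.

The graph of the standard action on $S^4$ has two vertices, joined by two edges labelled
$x_1$ and $x_2$. For this base and the fibers in Theorem \ref{thm:A}, the notion of a GKM
fibration \cite{GSZ,GKZ} specializes as follows.

\begin{defn}\label{defn:fibration}
A \emph{GKM fibration} as in Theorem \ref{thm:A} is a GKM graph with four vertices, divided
into two pairs called fibers, such that
\begin{enumerate}[label=(\alph*)]
\item the two vertices of each fiber are joined by $n$ edges, called \emph{vertical};
\item each vertex is joined to the other fiber by exactly two edges, called
\emph{horizontal}, and their labels are $\pm x_1$ and $\pm x_2$;
\item some compatible connection takes vertical edges to vertical edges.
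\end{enumerate}
\end{defn}

\subsection{Linear sphere bundles}\label{subsec:spheres}

For a list $\lambda=(\lambda_1,\ldots,\lambda_n)$ of characters we put
\[
V_\lambda=\CC_{\lambda_1}\oplus\cdots\oplus\CC_{\lambda_n}\oplus\RR,
\qquad o=(0,\ldots,0,1),
\]
and denote the action on this Euclidean space by $\rho_\lambda\colon T\to\SO(2n+1)$.
Suppose that the $\lambda_\nu$ are nonzero and pairwise independent. Then the unit sphere
$S(V_\lambda)$ has the fixed points $\pm o$, and its orbits of dimension at most one fill
the $n$ two-spheres $S(\CC_{\lambda_\nu}\oplus\RR)$.

The standard $S^4$ is $S(\CC_{x_1}\oplus\CC_{x_2}\oplus\RR)$, with coordinates
$(z_1,z_2,h)$. We call its fixed points $p$ and $q$. Its invariant two-spheres are
$S_1=\{z_2=0\}$ and $S_2=\{z_1=0\}$. The points of $S_j\setminus\{p,q\}$ have as stabilizer
the circle $K_j=\ker x_j$, and the action is free outside $S_1\cup S_2$.

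An \emph{equivariant linear sphere bundle} is the unit sphere bundle $S(E)$ of a smooth
equivariant Euclidean vector bundle $E\to S^4$. Any such $E$ is orientable, as $S^4$ is
simply connected. The bundle \emph{realizes} $\Gamma$ if $S(E)$ is a GKM manifold whose
labelled graph, with its projection to the graph of $S^4$, is $\Gamma$.

\section{Combinatorial data}\label{sec:comb}

\begin{defn}\label{defn:datum}
A \emph{gluing datum} consists of two lists $\lambda,\mu$ of $n$ characters and two
matrices $A_1,A_2\in\OO(2n+1)$. We require that each list, together with $x_1$ and $x_2$,
is pairwise linearly independent, and that
\begin{equation}\label{eq:intertwine}
A_j\,\rho_\lambda(g)=\rho_\mu(g)\,A_j\qquad\text{for all } g\in K_j,\quad j=1,2.
\end{equation}
\end{defn}

None of the characters $\lambda_\nu,\mu_\nu$ is trivial on $K_j$. So the subspace fixed by
$K_j$ is $\RR o$ in both $V_\lambda$ and $V_\mu$, and $A_jo=\delta_jo$ for a sign
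$\delta_j$. The \emph{graph of the datum} has vertices $(p,\pm1)$ and $(q,\pm1)$. The first
two are joined by $n$ edges labelled $\lambda_1,\ldots,\lambda_n$, and the last two by $n$
edges labelled $\mu_1,\ldots,\mu_n$. In addition, for $j=1,2$ and $u=\pm1$, an edge
labelled $x_j$ joins $(p,u)$ to $(q,\delta_ju)$.

\begin{lem}\label{lem:datum}
Every orientable GKM fibration as in Definition \ref{defn:fibration} is the graph of a
gluing datum with $\det A_1=\det A_2$.
\end{lem}

\begin{proof}
Name the vertices of the two fibers $(p,\pm1)$ and $(q,\pm1)$. Lift the vertical labels to
lists $\lambda$ and $\mu$, and the horizontal labels to $x_1$ and $x_2$. By (b), the edges
labelled $x_j$ match the two fibers, so they join $(p,u)$ to $(q,\delta_ju)$ for some sign
$\delta_j$. Let $e_j$ be the one that starts at $(p,1)$. By (c), transport along $e_j$
gives a permutation $\sigma_j$ and signs $\varepsilon_{j\nu}$ with
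\[
\mu_{\sigma_j(\nu)}\equiv\varepsilon_{j\nu}\lambda_\nu \mod \ZZ x_j,\qquad \nu=1,\ldots,n.
\]
Let $A_j\colon V_\lambda\to V_\mu$ map the $\nu$-th complex summand to the
$\sigma_j(\nu)$-th, by the identity if $\varepsilon_{j\nu}=1$ and by complex conjugation
otherwise, and let $A_jo=\delta_jo$. The congruences say that \eqref{eq:intertwine} holds.
Thus we have a gluing datum with the given graph.

Permuting the complex summands preserves orientation, so
$\det A_j=\delta_j\prod_\nu\varepsilon_{j\nu}$. Transport along $e_j$ takes the other
horizontal edge to an edge with the same lifted label, so
$\eta(e_j)=-\prod_\nu\varepsilon_{j\nu}$. Hence
\[
\det A_j=-\delta_j\,\eta(e_j).
\]
For a vertical edge $e$ we have $P_{\bar e}=P_e$, and therefore $\eta(e)=-1$ by
\eqref{eq:eta}. Now follow $e_1$, then a vertical edge if $\delta_1\neq\delta_2$, and then
$\bar e_2$. This path is closed, so orientability gives
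\[
1=\eta(e_1)\cdot\delta_1\delta_2\cdot\eta(e_2)=\det A_1\cdot\det A_2. \qedhere
\]
\end{proof}

\section{Construction of the bundles}\label{sec:construction}

Theorem \ref{thm:A} follows from Lemma \ref{lem:datum} and the next proposition.

\begin{prop}\label{prop:construction}
The graph of a gluing datum with $\det A_1=\det A_2$ is realized by an equivariant linear
sphere bundle $S(E)\to S^4$ with $E_p=V_\lambda$ and $E_q=V_\mu$.
\end{prop}

\begin{proof}
Since $\SO(2n+1)$ is connected, there is a smooth path $A\colon[0,1]\to\OO(2n+1)$ that
equals $A_1$ near $0$ and $A_2$ near $1$. For $b=(z_1,z_2,h)\in S^4\setminus\{p,q\}$ choose
$g=(g_1,g_2)\in T$ with $z_j=g_j|z_j|$, and set
\begin{equation}\label{eq:chi}
\chi(b)=\rho_\mu(g)\;A\!\left(\frac{|z_2|^2}{|z_1|^2+|z_2|^2}\right)\rho_\lambda(g)^{-1}.
\end{equation}
Where $z_1z_2\neq0$, the element $g$ is unique and depends smoothly on $b$. Near a point
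with $z_2=0$ the middle factor is $A_1$, and $(1,g_2)\in K_1$ cancels by
\eqref{eq:intertwine}. There $\chi$ depends only on $g_1=z_1/|z_1|$, and does so smoothly.
The same holds near $z_1=0$ with the indices exchanged. So $\chi$ is well defined and
smooth, and by its definition
\[
\chi(g'b)=\rho_\mu(g')\,\chi(b)\,\rho_\lambda(g')^{-1}\qquad\text{for all } g'\in T.
\]
Therefore gluing $(S^4\setminus\{q\})\times V_\lambda$ to $(S^4\setminus\{p\})\times V_\mu$
by $(b,v)\sim(b,\chi(b)v)$ respects the diagonal actions. The result is a smooth
equivariant Euclidean vector bundle $E\to S^4$.

The closed manifold $M=S(E)$ is simply connected, hence orientable, and the Gysin sequence
gives $H^{\mathrm{odd}}(M;\ZZ)=0$. It remains to find its orbits of dimension at most one.
They lie over $S_1\cup S_2$. The fibers $S(V_\lambda)$ and $S(V_\mu)$ over $p$ and $q$
contribute the four fixed points $(p,\pm o)$, $(q,\pm o)$ and the vertical edges with their
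labels. If $b\in S_j\setminus\{p,q\}$, the orbit of $(b,v)$ is one-dimensional exactly when
$K_j$ fixes $v$, that is, when $v=\pm o$. For such $b$ we have $\chi(b)o=\delta_jo$. So for
$u=\pm1$ the constant sections $uo$ and $\delta_juo$ in the two charts glue to an
equivariant section over $S_j$. Its image is an invariant two-sphere of weight $x_j$
joining $(p,uo)$ to $(q,\delta_juo)$. These are the horizontal edges.
\end{proof}

\begin{rem}
For the matrices constructed in Lemma \ref{lem:datum}, $A_1^{-1}A_2$ normalizes the
standard maximal torus of $\SO(2n+1)$ and acts on it as a signed permutation. For $n=2$ the
signed permutations fall into five conjugacy classes, and these are the five families of
\cite{GKZ}: the identity ($\mathbf{PA}{++}$), its negative ($\mathbf{PA}{--}$), the
transposition ($\mathbf{PD}{++}$), a single sign change ($\mathbf{TA}{+-}$) and an element
of order four ($\mathbf{TD}{+-}$). The proof above does not have to tell them apart.
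\end{rem}

\section{Topological classification}\label{sec:top}

Now let $n=2$. Oriented rank five bundles $E\to S^4$ are classified by their clutching
number $\ell\in\pi_3(\SO(5))\cong\ZZ$, which we need only up to sign. We use three
classical results.
\begin{enumerate}[label=(\roman*)]
\item One has $\langle p_1(E),[S^4]\rangle=\pm2\ell$. This follows from
\cite[Lemma 3]{Milnor}, since $E$ splits off a trivial line bundle.
\item The total spaces of the sphere bundles with clutching numbers $\ell$ and $\ell'$ are
homotopy equivalent if and only if $\ell\equiv\pm\ell' \bmod 24$ \cite[p.~217]{JW}.
\item Homeomorphisms of closed smooth manifolds preserve the rational Pontryagin classes
\cite{Novikov}.
\end{enumerate}

\begin{prop}\label{prop:number}
Write $\lambda_\nu=(a_\nu,b_\nu)$ and $\mu_\nu=(a'_\nu,b'_\nu)$. The bundle $E$ of
Proposition \ref{prop:construction} has clutching number
\[
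\ell=\pm\,(a_1b_1+a_2b_2-a'_1b'_1-a'_2b'_2).
\]
For $M=S(E)$, the class $p_1(M)$ is $2|\ell|$ times a primitive element of
$H^4(M;\ZZ)\cong\ZZ^2$.
\end{prop}

\begin{proof}
The equivariant first Pontryagin class of $E$ restricts to $\lambda_1^2+\lambda_2^2$ at $p$
and to $\mu_1^2+\mu_2^2$ at $q$. For a suitable orientation of $S^4$, the equivariant Euler
classes of the tangent spaces at $p$ and $q$ are $x_1x_2$ and $-x_1x_2$. The localization
formula \cite{AB,BV} computes the integral of an equivariant class as the sum of its
restrictions to the fixed points divided by these Euler classes. It gives
\[
\langle p_1(E),[S^4]\rangle\;x_1x_2=\lambda_1^2+\lambda_2^2-\mu_1^2-\mu_2^2 .
\]
Comparing the coefficients of $x_1x_2$ and using (i), we obtain $\ell$.

Let $\pi\colon M\to S^4$ be the projection. Since
$TM\oplus\RR\cong\pi^*(TS^4\oplus E)$ and $TS^4$ is stably trivial,
$p_1(M)=\pi^*p_1(E)$. The Gysin sequence
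$0\to H^4(S^4)\to H^4(M)\to H^0(S^4)\to0$ shows that $H^4(M)\cong\ZZ^2$ and that $\pi^*$
takes a generator to a primitive element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $m\geq1$ take
\[
\lambda=\big((1,1),(1,12m)\big),\quad \mu=\big((1,1),(-1,12m)\big),\quad
A_1=\mathrm{id},\quad A_2(v_1,v_2,h)=(v_1,\bar v_2,-h).
\]
This is a gluing datum with $\det A_1=\det A_2=1$. Let $N_m$ be the GKM manifold given by
Proposition \ref{prop:construction}. Let $N_0=S^4\times S^4$, with the action that comes
from $\lambda=\mu=((1,1),(1,2))$ and the constant path $A=\mathrm{id}$. By Proposition
\ref{prop:number}, the clutching number of $N_m$ is $\pm24m$. So all $N_m$ are homotopy
equivalent, by (ii). The class $p_1(N_m)$ is $48m$ times a primitive element, so for
$m\neq m'$ no isomorphism $H^4(N_{m'})\to H^4(N_m)$ takes $p_1(N_{m'})$ to $p_1(N_m)$. As
these groups are torsion free, (iii) rules out a homeomorphism.
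\end{proof}

\begin{rem}
Proposition \ref{prop:number} gives the clutching numbers in \cite[Theorem 5.2]{GKZ}, with
one correction. In the family $\mathbf{PA}{--}$ one has $\lambda=((a,b),(c,d))$ and
$\mu=((-a,b),(-c,d))$, so $\ell=\pm2(ab+cd)$. This agrees with the Pontryagin class
computed in the proof given there; the entry $\pm2(ad+bc)$ in the table is a misprint.
\end{rem}

\section{Extensions}\label{sec:ext}

Actions of larger tori on these bundles are studied family by family in
\cite[Section 6]{GKZ}. The corresponding realization statement needs only a more careful
choice of the path. Let $T=T^2\times H$ with $H$ a torus of rank $k-2$, acting on $S^4$
through the first factor. Labels now lie in $\ZZ^k/\pm1$, and $x_1,x_2$ are the first two
basis vectors.

\begin{thm}\label{thm:ext}
Theorem \ref{thm:A} holds for $T=T^2\times H$ in place of $T^2$.
\end{thm}

\begin{proof}
The group $K_j=\ker x_j$ is now a torus of codimension one containing $H$. Section
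\ref{subsec:GKM} and Lemma \ref{lem:datum} apply unchanged, with polynomials in $k$
variables. By \eqref{eq:intertwine}, the element $A_1^{-1}A_2\in\SO(2n+1)$ centralizes the
torus $\rho_\lambda(H)$. The centralizer of a torus in a compact connected Lie group is
connected \cite[Corollary 4.51]{Knapp}. So we may choose the path $A$ with
$A_1^{-1}A(r)$ in this centralizer for all $r$, and then every
$A(r)\colon V_\lambda\to V_\mu$ is $H$-equivariant. Formula \eqref{eq:chi}, with
$g\in T^2$, defines a smooth map that is equivariant for both $T^2$ and $H$. Orbits of $T$
outside $S_1\cup S_2$ are two-dimensional and $K_j$ is connected, so the graph of $S(E)$ is
found exactly as in Proposition \ref{prop:construction}.
\end{proof}

\end{document}
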